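\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Iq}{\widehat{\mathbb{I}}^{\,q}}
\newcommand{\AZ}{\mathcal{A}_{SL_2,S}(\mathbb{Z}^t)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{An elementary construction of the duality map\\ for quantum cluster varieties from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allegretti and Kim quantized Fock and Goncharov's duality map for a punctured surface by means of the quantum trace of Bonahon and Wong. We give a short proof of their theorem that uses neither skein algebras nor the theorems of Bonahon and Wong. An invariant order on the fundamental group tells us how to order the factors in the classical formula for the trace of a curve. The required properties then follow from a few identities among small matrices.
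\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fock and Goncharov's duality map}

Let $S$ be a punctured surface. Fock and Goncharov~\cite{FG1} showed that each point $\ell$ of a tropical space $\AZ$ of laminations determines a canonical function $\I(\ell)$ on the moduli space $\mathcal{X}_{PGL_2,S}$ of framed local systems. An ideal triangulation $T$ with $n$ edges gives integer coordinates $a_1,\dots,a_n$ on the first space and coordinates $X_1,\dots,X_n$ on the second, and $\I(\ell)$ is a Laurent polynomial in the $X_i$.

The quantization of $\mathcal{X}_{PGL_2,S}$ replaces these Laurent polynomials by the Chekhov-Fock algebra $\mathcal{X}_T^q$, in which $X_iX_j=q^{2\varepsilon_{ij}}X_jX_i$. Different triangulations are related by isomorphisms $\Phi^q_{TT'}$ of skew fields of fractions~\cite{CF,Liu}. Fock and Goncharov conjectured that $\I$ can be quantized as well~\cite{FG1,FG2}, and Allegretti and Kim proved the following.

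\begin{theorem}[\cite{AK}, Theorem 1.2]\label{thm:main}
There are maps $\Iq=\Iq_T:\AZ\to\mathcal{X}^q_T$, one for each ideal triangulation $T$, such that $\Iq_T=\Phi^q_{TT'}\circ\Iq_{T'}$ and the following hold for all $\ell,\ell'\in\AZ$.
\begin{enumerate}
\item Setting $q=1$ in $\Iq(\ell)$ gives $\I(\ell)$.
\item If $\ell$ has coordinates $a_i$, then $\Iq(\ell)$ has highest term $q^{-\sum_{i<j}\varepsilon_{ij}a_ia_j}X_1^{a_1}\cdots X_n^{a_n}$.
\item The coefficients of the Laurent polynomial $\Iq(\ell)$ belong to $\Z[q,q^{-1}]$.
\item $\Iq(\ell)$ is fixed by the antiautomorphism $*$ with $*X_i=X_i$ and $*q=q^{-1}$.
\item $\Iq(\ell)\Iq(\ell')$ is a finite $\Z[q,q^{-1}]$-linear combination of the $\Iq(\ell'')$, $\ell''\in\AZ$.
\item If $N$ is odd and $q$ is a primitive $N$th root of unity, then
\[\Iq(N\ell)(X_1,\dots,X_n)=\widehat{\I}^{\,1}(\ell)(X_1^N,\dots,X_n^N).\]
\item If the coordinates of $\ell'$ exceed those of $\ell$ by integers $a_i$ with $\sum_j\varepsilon_{ij}a_j=0$ for all $i$, then
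$\Iq(\ell')=q^{-\sum_{i<j}\varepsilon_{ij}a_ia_j}X_1^{a_1}\cdots X_n^{a_n}\cdot\Iq(\ell)$.
\end{enumerate}
\end{theorem}

\subsection{The present work}

The proof in~\cite{AK} rests on two substantial theorems of Bonahon and Wong. The first constructs the quantum trace, a homomorphism from the skein algebra of $S$ that is compatible with changes of triangulation~\cite{BW1}. The second describes its behavior at roots of unity~\cite{BW2}. The proof also needs a close study of the state sum for the quantum trace, in order to treat peripheral curves and to eliminate fractional powers of $q$. Other proofs of the two theorems have since been found~\cite{Le1,Le2,BL}, and the duality map has been extended to more general surfaces~\cite{IK} and compared with theta bases~\cite{MQ}. These works also go through skein algebras.

Here we prove Theorem~\ref{thm:main} directly. The classical trace of a curve is a sum of products, with one factor for each segment into which $T$ cuts the curve. To quantize it, one has to order the factors. Three observations make this manageable.
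\begin{enumerate}
\item The free group $\pi_1(S)$ has a total order that is invariant under conjugation. Comparing the loops that start at two given segments, we obtain an ordering of the segments that is consistent across all edges. With such an ordering the classical formula needs no correction terms.
\item Two consistent orderings give the same sum. To see this we sort one into the other, and the matrices produced on the two sides of an edge cancel one by one. Not even the Yang-Baxter equation is needed.
\item Property~5 only asks that a certain span be closed under multiplication. This follows by induction on the number of segments, with no need for isotopy invariance in $S\times[0,1]$.
\end{enumerate}

Several ingredients are due to others. The corner matrices, their local relations, and the method of checking a flip one arc at a time come from~\cite{BW1}; see also~\cite{Le2,CS} for the relations. The existence of consistent orderings is the main combinatorial theorem of Cho, Kim, Kim, and Oh~\cite{CKKO}, who proved it by a long analysis of an auxiliary graph and used it to establish positivity. Our short proof applies a known fact about free groups~\cite{ADS}, which we have not seen used for this purpose. Lemma~\ref{lem:bonahon} is an identity of Bonahon~\cite{Bon}, and the reduction to such an identity by cutting parallel copies of a curve follows the idea of Bloomquist and L\^e~\cite{BL}. The form of Definition~\ref{def:map} and the final steps for properties 5 and~7 follow~\cite{AK}. We prove all of these statements below. From the literature we take only the definitions and standard facts about curves, triangulations, free groups, and $q$-commuting variables.

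\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and establishes the local relations. In Section~\ref{sec:map} we define the map and study it under flips, at roots of unity, and under multiplication. In Section~\ref{sec:main} we show that only integral powers of $q$ occur and complete the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and laminations}

Let $S$ be a connected oriented punctured surface without boundary, and let $T$ be an ideal triangulation with edges $e_1,\dots,e_n$. Self-folded triangles are allowed. We distinguish an edge from the two \emph{sides} of triangles that are glued to form it. The sides of a triangle are labeled $\sigma_1,\sigma_2,\sigma_3$ clockwise, with indices modulo~3, and \emph{corner $i$} lies between $\sigma_i$ and $\sigma_{i+1}$.

A \emph{multicurve} $D$ is a finite, possibly empty, union of disjoint noncontractible simple closed curves. We always isotope it to normal position. It then meets the edges at finitely many \emph{junctures}, which divide it into \emph{segments}, and each segment cuts off a corner of a triangle. Each component follows a cyclically reduced path in the dual graph, and this path depends only on its homotopy class. Conversely, any numbers of segments in the corners define a multicurve, provided that the two sides of each edge receive equally many ends. We write $\mu(D)\in\Z^n$ for the vector that counts the junctures on the edges.

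We use the same letter $p$ for a puncture and for the \emph{peripheral} curve around it. An \emph{integral lamination} is a formal sum of homotopy classes
\begin{equation}\label{eq:lam}
\ell=\sum_j m_j\gamma_j+\sum_p\lambda_p\,p,\qquad m_j\in\Z_{>0},\quad\lambda_p\in\Z,
\end{equation}
where the $\gamma_j$ are the components of a multicurve and are nonperipheral and pairwise nonhomotopic. Define $\mu(\ell)$ by linearity. The coordinates of $\ell$ are the entries $a_i$ of $\frac12\mu(\ell)$, and they determine $\ell$ \cite[Theorem~12.1]{FG1}. The set $\AZ$ consists of the integral laminations with $\mu(\ell)\in2\Z^n$.

\subsection{The classical canonical map}

Put $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The monodromy $\rho(\gamma)$ of an oriented curve is a product taken along the curve. It has a factor $\diag(X_i^{1/2},X_i^{-1/2})$ for each juncture on $e_i$, a factor $L$ for each segment running from a side $\sigma_j$ to $\sigma_{j+1}$ (a left turn), and a factor $L^\top$ for each right turn. For the lamination~\eqref{eq:lam}, the function of Fock and Goncharov is
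\begin{equation}\label{eq:classical}
\I(\ell)=\prod_p\Big(\prod_iX_i^{\mu_i(p)/2}\Big)^{\lambda_p}\prod_jF_{m_j}\big(\tr\rho(\gamma_j)\big).
\end{equation}
Here $F_m$ is the Chebyshev polynomial defined by $F_m(Y+Y^{-1})=Y^m+Y^{-m}$, so that $F_m(\tr\rho)=\tr\rho^m$. For $m\geq1$ it is monic of degree $m$, has integer coefficients, and involves only powers congruent to $m$ modulo~2. Moreover, $F_{mN}=F_m\circ F_N$.

\subsection{The Chekhov-Fock algebra}

Let $\Lambda$ be the free abelian group on the set of all sides. Give it the skew form with $\langle\sigma_i,\sigma_{i+1}\rangle=1$ in each triangle and with different triangles orthogonal. We identify each edge with the sum of its two sides. Thus $\Z^n\subset\Lambda$, and $\varepsilon_{ij}=\langle e_i,e_j\rangle$ is the usual exchange matrix.

Let $\omega$ be an indeterminate and put $q=\omega^4$. Let $\mathcal{T}$ be the $\Z[\omega^{\pm1}]$-algebra with basis $z^k$, $k\in\Lambda$, and product
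\[z^kz^{k'}=\omega^{\langle k,k'\rangle}z^{k+k'}.\]
Such a quantum torus is an Ore domain, so it has a skew field of fractions. The same is true when $\omega$ is specialized to a nonzero complex number. The antiautomorphism $*$ fixes every $z^k$ and inverts $\omega$. The Chekhov-Fock algebra $\mathcal{X}^q_T$ is generated over $\Z[q^{\pm1}]$ by the elements $X_i=z^{2e_i}$ and their inverses. It has the basis
\begin{equation}\label{eq:weyl}
z^{2a}=q^{-\sum_{i<j}\varepsilon_{ij}a_ia_j}X_1^{a_1}\cdots X_n^{a_n},\qquad a\in\Z^n.
\end{equation}

\begin{lemma}\label{lem:kernel}
Each $\mu(p)$ is orthogonal to $\Z^n$. If $a\in\Z^n$ is orthogonal to $\Z^n$, then $2a$ is an integral combination of the $\mu(p)$.
\end{lemma}

\begin{proof}
Given $k\in\Z^n$, attach to corner $i$ of each triangle the number $\frac12(k_{\sigma_i}+k_{\sigma_{i+1}}-k_{\sigma_{i+2}})$. These numbers determine $k$, and they are integers if $k=2a$. For $k=\mu(p)$ they equal $1$ at the corners at $p$ and $0$ elsewhere. Consecutive corners around a puncture, separated by an edge $e$, carry numbers that differ by $\pm\frac12\langle e,k\rangle$. Hence $k$ is orthogonal to $\Z^n$ exactly when its numbers are constant around each puncture.
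\end{proof}

Any two ideal triangulations are connected by flips~\cite{Hat}, and $\Phi^q_{TT'}$ is the composite of the maps attached to these flips. We recall the map for one flip, in a form that also applies to square roots.

Let $Q$ be a quadrilateral with sides $\tau_1,\dots,\tau_4$ in clockwise order, some of which may be glued together in $S$. Suppose that $T$ divides $Q$ into triangles $(\tau_1,\tau_2,e)$ and $(\tau_3,\tau_4,e)$, and that $T'$ divides it into $(\tau_2,\tau_3,e')$ and $(\tau_4,\tau_1,e')$. Consider the vectors $k$ for $T'$ in which the two sides of $e'$ have equal coefficients and the coefficients $k_1,\dots,k_4$ of $\tau_1,\dots,\tau_4$ have even sum. Put $\kappa(k)=\frac12(k_2+k_4-k_1-k_3)$, and let $\nu$ be the linear map
\[e'\mapsto-e,\qquad\tau_1\mapsto\tau_1+e,\qquad\tau_3\mapsto\tau_3+e\]
that fixes all the other sides. With $X=z^{2e}$, define $\pi_j(X)$ for $j\in\Z$ by $\pi_0=1$ and $\pi_{j+1}=(1+q^{2j+1}X)\pi_j$, and set
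\[\Theta(z^k)=\pi_{\kappa(k)}(X)\,z^{\nu(k)}.\]
This is an algebra homomorphism. Indeed, $\nu$ preserves the skew form, $z^{\nu(k)}X=q^{2\kappa(k)}Xz^{\nu(k)}$, and $\pi_{i+j}(X)=\pi_i(X)\pi_j(q^{2i}X)$.

The map $\Phi^q_{TT'}$ of~\cite{CF,Liu} is given on $\mathcal{X}^q_{T'}$ by the restriction of $\Theta$. When the $\tau_i$ lie on four different edges, it sends $X_{e'}$ to $X^{-1}$, multiplies the variables of $\tau_2,\tau_4$ on the left by $1+qX$, and multiplies those of $\tau_1,\tau_3$ on the left by $(1+qX^{-1})^{-1}$. When some of the $\tau_i$ are glued together, the same formula for $\Theta$ gives the remaining cases in~\cite{Liu}.

\subsection{Corner matrices}

We index the basis of $V=\Z[\omega^{\pm1}]^2$ by the signs $+,-$, which we identify with $\pm1$. The matrix of corner $i$ of a triangle is
\[C_i=\begin{pmatrix}z^{\sigma_i+\sigma_{i+1}}&z^{\sigma_i-\sigma_{i+1}}\\0&z^{-\sigma_i-\sigma_{i+1}}\end{pmatrix}.\]
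Its row index belongs to the side $\sigma_i$ and its column index to $\sigma_{i+1}$.

A \emph{word} $w$ is a finite sequence of corners of one triangle, called its \emph{letters}. Each letter has an \emph{end} on each of its two sides, and we number the ends on a side in the order of the word. Given a sign at every end, multiply the corresponding entries of the corner matrices in the order of the word. This defines an array
\[[w]\in\mathcal{T}\otimes V^{\otimes n_1}\otimes V^{\otimes n_2}\otimes V^{\otimes n_3},\]
where $n_i$ is the number of ends on $\sigma_i$. A scalar matrix with $2^{n_i}$ columns can be applied to $[w]$ \emph{on the side $\sigma_i$}.

Let $\eta=\left(\begin{smallmatrix}0&1\\-q^{-1}&0\end{smallmatrix}\right)$, and let $E\in V\otimes V$ be the column vector with the same entries. Then $E^\top E=1+q^{-2}$, and the symmetric matrix
\begin{equation}\label{eq:R}
R=\omega^2(1-EE^\top)\qquad\text{has inverse}\qquad R^{-1}=\omega^{-2}(1-q^2EE^\top).
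\end{equation}

\begin{lemma}\label{lem:local}
Let $x$ and $y$ be corners of a triangle.
\begin{enumerate}
\item If $x$ is corner $i$ and $y$ is corner $i+1$, then $[xy]$ is obtained from $[yx]$ by applying $R$ on their common side. The array $[xx]$ is unchanged by applying $R$ on one of its sides and $R^{-1}$ on the other.
\item Apply $E^\top$ to $[xy]$ on a common side of $x$ and $y$. If $x=y$, the result is $E$, placed on their other side. If $x\neq y$, the result is a unit of $\Z[\omega^{\pm1}]$ times the array of the third corner.
\end{enumerate}
\end{lemma}

\begin{proof}
A corner matrix has the form $C=\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$ with $ba=qab$. Multiplying out gives
\begin{equation}\label{eq:det}
C^\top\eta\,C=\eta=C\eta\,C^\top.
\end{equation}
In other words, the matrix $[xx]=C\otimes C$ satisfies $E^\top[xx]=E^\top$ and $[xx]E=E$. It therefore commutes with $R$. This proves the assertions about equal corners.

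For corners $1$ and $2$, fix signs $u$ on $\sigma_1$ and $v$ on $\sigma_3$. We must compare the vectors
\[P_{rr'}=(C_1)_{ur}(C_2)_{r'v}\qquad\text{and}\qquad P'_{rr'}=(C_2)_{rv}(C_1)_{ur'}.\]
We have $\langle u\sigma_1+r\sigma_2,\;r'\sigma_2+v\sigma_3\rangle=rr'+(u-r)(r'-v)$, and $P_{rr'}$ vanishes unless $u\geq r$ and $r'\geq v$. It follows that $P_{++}=\omega^2P'_{++}$ and $P_{--}=\omega^2P'_{--}$, and, with $\zeta=z^{u\sigma_1+v\sigma_3}$, that
\[(P_{+-},P_{-+};\,P'_{+-},P'_{-+})=\begin{cases}(\omega^{-1},\omega^3;\,\omega^{-3},\omega)\,\zeta&\text{if }(u,v)=(+,-),\\(0,\omega^{-1};\,\omega,0)\,\zeta&\text{otherwise.}\end{cases}\]
The matrix $R$ acts by $\omega^2$ on the components $++$ and $--$, and by $\left(\begin{smallmatrix}0&\omega^{-2}\\\omega^{-2}&\omega^2-\omega^{-6}\end{smallmatrix}\right)$ on the other two. Hence $P=RP'$. The same list gives $E^\top P=-\omega^{-5}(C_3)_{vu}$ and $E^\top P'=\omega(C_3)_{vu}$.
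\end{proof}

Since $E$ and $R$ have scalar entries, the lemma applies equally to two adjacent letters of a longer word.

\section{The quantum canonical map}\label{sec:map}

\subsection{Ordering the segments of a curve}

\begin{definition}
An \emph{ordering} of a multicurve is a total order on its segments in each triangle. It is \emph{consistent} if the two sides of every edge induce the same order on the junctures of that edge.
\end{definition}

We use two standard facts. A free group has a total order that is invariant under left and right multiplication, and hence under conjugation~\cite[Chapter~3]{CR}. A noncontractible simple closed curve on $S$ is not a proper power in $\pi_1(S)$~\cite[Proposition~1.4]{FM}.

\begin{lemma}\label{lem:order}
The lifts of a noncontractible simple closed curve $\gamma$ to the universal cover admit a $\pi_1(S)$-invariant total order. Consequently every multicurve has a consistent ordering.
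\end{lemma}

\begin{proof}
Orient $\gamma$. For a lift $\tilde\gamma$, let $g(\tilde\gamma)\in\pi_1(S)$ translate $\tilde\gamma$ forward by one period. Then $g(h\tilde\gamma)=hg(\tilde\gamma)h^{-1}$. Since $\pi_1(S)$ is free and $g(\tilde\gamma)$ is not a proper power, the only elements commuting with $g(\tilde\gamma)$ are its powers, and these preserve $\tilde\gamma$. So $g$ is injective. Pull back a conjugation-invariant order along $g$.

A lift of $\gamma$ follows a reduced path in the dual tree, so it crosses a lifted triangle at most once. Lift each triangle and order its segments according to the lifts of $\gamma$ that contain them. By invariance, the choice of lifted triangle does not matter. The ordering is consistent because both sides of a lifted edge order its junctures by the lifts through them. For a multicurve, order each component in this way and list the components one after another.
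\end{proof}

A \emph{state} $s$ of a multicurve $D$ assigns a sign to each juncture. If a segment $x$ lies in corner $i$ and has signs $u$ on $\sigma_i$ and $v$ on $\sigma_{i+1}$, put $C_x(s)=(C_i)_{uv}$. Given a consistent ordering, define
\begin{equation}\label{eq:G}
G(D)=\sum_s\prod_xC_x(s),
\end{equation}
where the factors from each triangle are multiplied in increasing order. Equivalently, the segments in each triangle spell a word $w$, and $G(D)$ is obtained from the product of the arrays $[w]$ by contracting the $j$th index on one side of each edge with the $j$th index on the other, for all $j$.

\begin{proposition}\label{prop:indep}
The element $G(D)$ is the same for all consistent orderings.
\end{proposition}

\begin{proof}
Suppose that a segment $x$ immediately precedes a segment $y$ in an ordering of one triangle. Then $[\cdots xy\cdots]$ is obtained from $[\cdots yx\cdots]$ by the following rule. On each side that meets both segments, apply $R$ if the end of $x$ comes before the end of $y$ in the clockwise direction, and apply $R^{-1}$ otherwise. This is part~1 of Lemma~\ref{lem:local}. Indeed, on $\sigma_{i+1}$ the ends from corner $i$ come before those from corner $i+1$, while two segments in the same corner meet its two sides in opposite orders.

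Now take two consistent orderings. In each triangle, turn the first into the second by adjacent transpositions, as follows. Move the segment that should be first to the front, then move the segment that should be second to the second place, and so on. If we ignore the segments that miss a given side, what remains is the same procedure applied to the junctures on that side. By consistency, the two sides of an edge therefore see the same sequence of transpositions. Their clockwise directions are opposite, so they receive matrices
\[B=R_{j_1}^{\delta_1}\cdots R_{j_r}^{\delta_r}\qquad\text{and}\qquad B'=R_{j_1}^{-\delta_1}\cdots R_{j_r}^{-\delta_r},\]
where $\delta_i=\pm1$ and $R_j$ acts on the indices $j$ and $j+1$. Since $R$ is symmetric, $B^\top B'=1$. Thus the contraction along each edge is unchanged.
\end{proof}

\subsection{Definition of the map}

Call a state \emph{admissible} if every $C_x(s)$ is nonzero. Let $k_x(s)=u\sigma_i+v\sigma_{i+1}$, in the notation above, and let $k(s)=\sum_xk_x(s)$. This vector lies in $\Z^n$, and its entry at an edge is the sum of the signs on that edge. Then
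\begin{equation}\label{eq:expand}
G(D)=\sum_{s\text{ admissible}}\omega^{\phi(s)}z^{k(s)},\qquad\phi(s)=\sum_{x<y}\langle k_x(s),k_y(s)\rangle,
\end{equation}
where $x$ and $y$ run over segments in a common triangle.

\begin{corollary}\label{cor:basic}
\begin{enumerate}
\item $G(D)$ is the product of the commuting elements $G(\gamma)$ for the components $\gamma$ of $D$, and $G(\gamma)$ depends only on the homotopy class of $\gamma$.
\item $*G(D)=G(D)$, and $\phi$ vanishes on the constant states.
\item For a peripheral curve, $G(p)=z^{\mu(p)}+z^{-\mu(p)}$.
\item At $\omega=1$ we have $G(\gamma)=\tr\rho(\gamma)$, where $z^{e_i}=X_i^{1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The components may be listed in any order, and \eqref{eq:G} depends only on their paths in the dual graph.

2. Applying $*$ reverses the ordering, and the reverse of a consistent ordering is consistent. The constant states are admissible and are the only states with $k(s)=\pm\mu(D)$. Their terms are therefore $*$-invariant.

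3. The curve always turns the same way, so the signs of an admissible state are monotone around it, and hence constant.

4. At $\omega=1$ we have $C_i=\diag(z^{\sigma_i},z^{-\sigma_i})\,L\diag(z^{\sigma_{i+1}},z^{-\sigma_{i+1}})$.
\end{proof}

\begin{definition}\label{def:map}
For an integral lamination $\ell$ written as in~\eqref{eq:lam}, put
\[\I^\omega(\ell)=\prod_pz^{\lambda_p\mu(p)}\prod_jF_{m_j}\big(G(\gamma_j)\big).\]
\end{definition}

The factors commute by Lemma~\ref{lem:kernel} and Corollary~\ref{cor:basic}. Although we will not need this, \eqref{eq:G} is the state sum of~\cite{BW1} in a position where all biangle factors are trivial (see~\cite{CKKO}), so $\I^\omega$ is the map considered in~\cite{AK}.

\subsection{Change of triangulation}

\begin{proposition}\label{prop:flip}
If $T$ and $T'$ differ by a flip, then $\Theta(\I^\omega_{T'}(\ell))=\I^\omega_T(\ell)$ for every integral lamination $\ell$.
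\end{proposition}

\begin{proof}
Let $\gamma$ be a curve in normal position for both triangulations, and use a single invariant order on its lifts for both. A lift crosses a lifted copy of $Q$ at most once. So this order also arranges the arcs of $\gamma$ in $Q$, compatibly with the orders on their segments. In~\eqref{eq:G}, fix the signs at all junctures off the diagonal of $Q$ and sum over the remaining signs. Factors from different triangles commute, so the contribution of $Q$ becomes an ordered product with one factor for each arc. We claim that $\Theta$ takes each factor for $T'$ to the corresponding factor for $T$.

For a Laurent polynomial $f=\sum f_jY^j$, write $z^k\{f\}=\sum f_jz^{k+je}$, with $e'$ in place of $e$ for $T'$. An arc from $\tau_i$ to $\tau_j$ with end signs $u,v$ contributes $z^k\{f_{uv}\}$ for $T$ and $z^k\{f'_{uv}\}$ for $T'$, where $k=u\tau_i+v\tau_j$. Put $\Delta=\diag(Y,Y^{-1})$. Up to a half-turn of $Q$ there are four kinds of arcs:
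\[\begin{array}{c|c|c|c|c}
\text{arc}&f'&f&k_1+k_3&\kappa=\kappa(k)\\\hline
\tau_1\to\tau_2&L\Delta L&L&u&(v-u)/2\\
\tau_2\to\tau_3&L&L\Delta L&v&(u-v)/2\\
\tau_1\to\tau_3&L\Delta L^\top&L^\top\Delta L&u+v&-(u+v)/2\\
\tau_2\to\tau_4&L^\top\Delta L&L\Delta L^\top&0&(u+v)/2
\end{array}\]
Here $L\Delta L$, $L\Delta L^\top$, and $L^\top\Delta L$ are respectively
\[\begin{pmatrix}Y&Y+Y^{-1}\\0&Y^{-1}\end{pmatrix},\qquad\begin{pmatrix}Y+Y^{-1}&Y^{-1}\\Y^{-1}&Y^{-1}\end{pmatrix},\qquad\begin{pmatrix}Y&Y\\Y&Y+Y^{-1}\end{pmatrix}.\]
In every case $\kappa\in\{0,\pm1\}$, and inspection shows that
\[f_{uv}(Y)=(1+Y^2)^\kappa\,Y^{k_1+k_3}f'_{uv}(Y^{-1}).\]
The map $\nu$ accounts for the factor $Y^{k_1+k_3}$ and the inversion of $Y$. For $\kappa=\pm1$ we have $\pi_\kappa=(1+q^\kappa X)^\kappa$ and $(1+q^\kappa X)z^k\{f\}=z^k\{(1+Y^2)f\}$, which accounts for the remaining factor. This proves the claim.

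Since $\Theta$ is multiplicative and fixes the factors outside $Q$, it takes $G_{T'}(\gamma)$ to $G_T(\gamma)$, and it does so separately for each choice of signs off the diagonal. For $\gamma=p$, choosing all these signs to be $+$ shows that $\Theta$ also matches the two monomials $z^{\mu(p)}$. The proposition follows.
\end{proof}

The proof remains valid when $\omega$ is any nonzero complex number.

\subsection{Results on Chebyshev polynomials}

In this subsection $N$ is odd and $\omega$ is a primitive $N$th root of unity, so that $q$ and $q^2$ are primitive $N$th roots of unity too. The quantum binomial formula then gives $(A+B)^N=A^N+B^N$ whenever $BA=q^{\pm2}AB$. We write $M^{(N)}$ for the matrix of $N$th powers of the entries of $M$.

\begin{lemma}[cf.~\cite{Bon}]\label{lem:bonahon}
Let $M_1,\dots,M_r$ be $2\times2$ matrices over a division algebra over $\mathbb{C}$, each satisfying~\eqref{eq:det}. Suppose that entries of different matrices commute, and that $M=M_1\cdots M_r$ has nonzero upper left entry. Then
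\[F_N(\tr M)=\tr\big(M_1^{(N)}\cdots M_r^{(N)}\big).\]
\end{lemma}

\begin{proof}
The equations~\eqref{eq:det} pass to products of matrices whose entries commute with those of one another. For a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ they imply
\[ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad ad=1+q^{-1}bc.\]
Thus each entry of a product of two such matrices is a sum of two $q^2$-commuting terms. By induction, $M^{(N)}=M_1^{(N)}\cdots M_r^{(N)}$.

It remains to prove that $F_N(a+d)=a^N+d^N$ for the entries of $M$. Put $A=a$ and $B=q^{-1}a^{-1}bc$. Then $BA=q^2AB$ and $d=A^{-1}+B$, so we need the identity
\begin{equation}\label{eq:three}
F_N(A+A^{-1}+B)=A^N+A^{-N}+B^N.
\end{equation}
The algebra generated by $A^{\pm1}$ and $B$ subject only to $BA=q^2AB$ is a free right module over the commutative ring $\mathbb{C}[A^{\pm1},B^N]$, with basis $1,B,\dots,B^{N-1}$. In this basis, left multiplication by $A+A^{-1}+B$ is a diagonal matrix plus a cyclic shift. Its characteristic polynomial is
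\[\prod_{j=0}^{N-1}(\xi-q^{-2j}A-q^{2j}A^{-1})-B^N=F_N(\xi)-A^N-A^{-N}-B^N,\]
since the product and $F_N(\xi)-A^N-A^{-N}$ are monic of degree $N$ with the same $N$ distinct roots. The Cayley-Hamilton theorem, applied to the basis vector $1$, gives~\eqref{eq:three}.
\end{proof}

Because $\omega^N=1$, the rule $\Fr(z^k)=z^{Nk}$ defines a homomorphism from the commutative algebra $\mathcal{T}|_{\omega=1}$ to $\mathcal{T}$.

\begin{proposition}\label{prop:frob}
For every integral lamination $\ell$, we have $\I^\omega(N\ell)=\Fr(\I^1(\ell))$.
\end{proposition}

\begin{proof}
Fix a curve $\gamma$ and a consistent ordering. Let $\mathcal{B}$ be the tensor product of one copy of $\mathcal{T}$ for each segment of $\gamma$. Let $\Psi:\mathcal{B}\to\mathcal{T}$ be the linear map that multiplies the tensor factors, one triangle after another and in increasing order within each triangle. Traveling along $\gamma$, let $M_j$ be the corner matrix of the $j$th segment, placed in the copy belonging to that segment and transposed if the segment turns right. With $M=M_1\cdots M_r$, we have
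\[\tr M=\sum_s\bigotimes_xC_x(s).\]

Take $m$ numbered parallel copies of $\gamma$. We can order their segments first by copy and then by the ordering of $\gamma$, or first by the ordering of $\gamma$ and then by copy. Both orderings are consistent. The first gives $G(\gamma)^m$, and the second gives $\Psi((\tr M)^m)$. By Proposition~\ref{prop:indep} these are equal for all $m\geq0$, so $F_N(G(\gamma))=\Psi(F_N(\tr M))$.

The upper left entry of $M$ is a nonempty sum of distinct monomials. Thus Lemma~\ref{lem:bonahon} applies in the skew field of $\mathcal{B}$, and
\[F_N(G(\gamma))=\sum_s\prod_xC_x(s)^N=\sum_{s\text{ admissible}}z^{Nk(s)}=\Fr\big(G(\gamma)|_{\omega=1}\big).\]
The proposition follows from $F_{mN}=F_m\circ F_N$ and Definition~\ref{def:map}.
\end{proof}

\subsection{Product expansion}

From now on $\omega$ is again an indeterminate. A \emph{cup} is a matrix $1\otimes E\otimes1$ between tensor powers of $V$, and a \emph{cap} is the transpose of a cup. Call a matrix \emph{planar} if it is a product, possibly empty, of cups and caps. Since $E^\top E$ and $\eta^2=-q^{-1}$ are scalars, a product (cap)(cup) is either a scalar or equal to a product (cup)(cap). Hence every planar matrix is a scalar multiple of one in which all cups stand to the left of all caps.

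\begin{definition}
A \emph{network} consists of a word for each triangle and a planar matrix for each edge. The rows of this matrix are indexed by the sequences of signs at the ends on one side of the edge, and its columns by those on the other side. The \emph{value} of the network is the product of the arrays of its words, contracted with these matrices. Its \emph{length} is the total number of letters.
\end{definition}

Each $G(D)$ is the value of a network whose matrices are identities. The product of two values is again a value: concatenate the words and take tensor products of the matrices.

\begin{lemma}\label{lem:straighten}
The value of any network is a finite $\Z[\omega^{\pm1}]$-linear combination of elements $G(D)$.
\end{lemma}

\begin{proof}
We use induction on the length. We may assume that cups stand to the left of caps in every matrix.

Suppose first that some matrix contains a cup or a cap. Then the contraction applies $E^\top$ to two consecutive ends on some side $\sigma$. These ends belong to letters $x$ and $y$ of one word, and all letters between them lie in the corner opposite $\sigma$. By part~1 of Lemma~\ref{lem:local}, we can move $x$ next to $y$ at the cost of matrices $R^{\pm1}$ on a side other than $\sigma$. Part~2 then deletes $xy$ or replaces it by a single letter. The factors $R^{\pm1}$ and $E$ that arise are linear combinations of planar matrices, so they can be absorbed into the matrices on the edges. The value is therefore a combination of values of shorter networks.

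Suppose next that all the matrices are identities. Then the two sides of each edge carry equally many ends, so the letters are the segments of a multicurve $D$. Use part~1 of Lemma~\ref{lem:local} to rearrange the words into a consistent ordering of $D$. By~\eqref{eq:R}, each resulting factor $R^{\pm1}$ is a unit plus a multiple of (cup)(cap). Hence the value is a unit times $G(D)$, plus values of networks of the same length that fall under the first case.
\end{proof}

\begin{proposition}\label{prop:product}
The $\Z[\omega^{\pm1}]$-span of the elements $\I^\omega(\ell)$, for all integral laminations $\ell$, is closed under multiplication.
\end{proposition}

\begin{proof}
The polynomials $1,F_1,F_2,\dots$ form a basis of $\Z[\xi]$. Together with parts 1 and~3 of Corollary~\ref{cor:basic}, this shows that the span in question is also spanned by the elements $\prod_pz^{\lambda_p\mu(p)}\cdot G(D)$. The peripheral monomials commute with every $G(D)$, and Lemma~\ref{lem:straighten} applies to $G(D)G(D')$.
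\end{proof}

\section{Main result}\label{sec:main}

\subsection{Parity}

For $k,k'\in\Z^n$, write $k\prec k'$ if $k'-k$ is nonzero and its entries are even and nonnegative.

\begin{proposition}\label{prop:shape}
For every integral lamination $\ell$,
\[\I^\omega(\ell)=z^{\mu(\ell)}+\sum_{k\prec\mu(\ell)}c_kz^k\qquad\text{with }c_k\in\Z[q^{\pm1}].\]
\end{proposition}

\begin{proof}
We first prove the same statement for $G(D)$. The formula for $\phi(s)$ in~\eqref{eq:expand} makes sense for any assignment of signs to the ends of the segments. Change the sign at one end of a segment $x$, lying on a side $\sigma$ of the edge $e_i$. Then $\phi$ changes by $2\sum_{y\neq x}\pm\langle\sigma,k_y\rangle$. The pairing $\langle\sigma,k_y\rangle$ is odd exactly when $y$ has an end on $\sigma$. So the change is $2(\mu_i(D)-1)$ modulo~4, whatever the other signs are.

Changing the sign at a juncture makes two such changes on the same edge, and therefore preserves $\phi$ modulo~4. Since $\phi$ vanishes on the all-plus state, $\omega^{\phi(s)}$ is always an integral power of $q$. The all-plus state contributes $z^{\mu(D)}$, and every other state has $k(s)\prec\mu(D)$.

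Now expand the Chebyshev polynomials in Definition~\ref{def:map}. Their product is an integral combination of elements $G(D)$, where $D$ consists of $m_j'\leq m_j$ parallel copies of each $\gamma_j$ and $m_j'\equiv m_j$ modulo~2. The term with all $m_j'=m_j$ has coefficient~$1$. By Lemma~\ref{lem:kernel}, the peripheral factor only translates the exponents.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell\in\AZ$, define $\Iq(\ell)=\I^\omega(\ell)$. Since $\mu(\ell)$ is even, Proposition~\ref{prop:shape} and~\eqref{eq:weyl} show that this element lies in $\mathcal{X}^q_T$. In particular, its specializations depend only on $q$ and not on the fourth root $\omega$. The relation $\Iq_T=\Phi^q_{TT'}\circ\Iq_{T'}$ follows by applying Proposition~\ref{prop:flip} along a sequence of flips.

1. Compare Definition~\ref{def:map} with~\eqref{eq:classical}, using part~4 of Corollary~\ref{cor:basic}.

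2 and 3. These are contained in Proposition~\ref{prop:shape} and~\eqref{eq:weyl}.

4. The factors in Definition~\ref{def:map} commute, and each is $*$-invariant by Corollary~\ref{cor:basic}.

5. By Proposition~\ref{prop:product}, the element $\Iq(\ell)\Iq(\ell')$ of $\mathcal{X}^q_T$ is a finite sum $\sum c_{\ell''}\I^\omega(\ell'')$ over distinct integral laminations, with $0\neq c_{\ell''}\in\Z[\omega^{\pm1}]$. The vectors $\mu(\ell'')$ are distinct. Choose one that is maximal for $\prec$. By Proposition~\ref{prop:shape}, the coefficient of $z^{\mu(\ell'')}$ in the sum is $c_{\ell''}$. Hence $\mu(\ell'')$ is even and $c_{\ell''}\in\Z[q^{\pm1}]$. Subtracting this term leaves a shorter sum that still lies in $\mathcal{X}^q_T$, and we conclude by induction.

6. Since $N$ is odd, $q$ has a fourth root $\omega$ that is a primitive $N$th root of unity. Apply Proposition~\ref{prop:frob} and note that $\Fr(X_i)=X_i^N$.

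7. By Lemma~\ref{lem:kernel}, we have $2a=\sum_p\lambda_p\mu(p)$ for some integers $\lambda_p$. A lamination is determined by its coordinates, so $\ell'=\ell+\sum_p\lambda_pp$. Definition~\ref{def:map} now gives $\Iq(\ell')=z^{2a}\,\Iq(\ell)$, which is the required formula by~\eqref{eq:weyl}.
\end{proof}

\end{document}
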